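\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\VV{\mathcal{V}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\eps{\varepsilon}

\begin{document}

\title[Orbifolds vs manifolds]
{A singular orbifold isospectral to a manifold on forms of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there exist a closed Riemannian orbifold with singular points and a closed Riemannian manifold whose Hodge Laplacians have the same spectrum on $p$-forms for every $p$, including $p=0$. Both spaces are orientable, locally symmetric and disconnected. Consequently no invariant which is linear in the Hodge spectra separates connected singular orbifolds from connected manifolds. The proof is a study of the ring generated by the graded heat traces of compact symmetric spaces and their finite quotients.
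\end{abstract}
\maketitle

\section{Introduction}

An old problem of spectral geometry asks whether one can hear that an orbifold has singular points. Under additional assumptions one can. Dryden, Gordon, Greenwald and Webb \cite[Theorem 5.1]{DGGW} proved that the spectrum on functions detects primary singular strata of odd codimension. By a theorem of Sutton \cite{Sut}, a singular orbifold is not isospectral to a manifold if the two have isospectral finite covers. For locally symmetric spaces of nonpositive curvature there is a conditional result of Linowitz and Meyer \cite{LM}.

Since the spectrum on functions has resisted, Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope \cite{Part1} asked whether the spectra of the Hodge Laplacians on $p$-forms detect singularities. They showed that the degrees $0$ and $1$ together suffice when the singular set has codimension at most $3$. Negative results are known for particular degrees. Gordon and Rossetti \cite{GR} found singular orbifolds isospectral to manifolds in the middle degree. In \cite{Part2} there are connected flat examples for various $p\neq0$, some of which work for all odd $p$ at once. To our knowledge the literature contains no example, connected or not, which covers the degree $0$.

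We construct examples which cover all degrees simultaneously. We follow the convention of Doyle and Rossetti \cite{DR}, who admit disconnected spaces and treat isospectrality as a linear relation between spectra. (In their flat examples both sides of the relation are singular.) In this category our theorem answers the question in the negative. We stress that in \cite{Part1,Part2} orbifolds are assumed to be connected, and that we do not produce a connected example. For connected spaces we prove that no linear criterion, such as a combination of heat invariants, can exist.

Our tool is the heat trace graded by a variable $y$ which counts the degree of a form. Like the Molien series, it is multiplicative, and for a finite quotient it is an average of twisted traces over the group. Hence the traces of manifolds generate a ring, and the problem is to show that the twisted trace of an isometry with fixed points belongs to a localization of this ring. This can be checked at one prime ideal at a time.

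\medskip
The paper contains the following results.
\begin{itemize}
\item Theorem \ref{main} gives the isospectral pair and Corollary \ref{linear} excludes linear criteria. Both are reduced in Section \ref{secmain} to an algebraic statement, Theorem \ref{ring}.\smallskip
\item In Section \ref{sectraces} the traces of six symmetric spaces are written as polynomials plus exponentially small terms. In Section \ref{secsmall} we show that the small terms are accounted for by free quotients.\smallskip
\item The ring generated by the polynomials is described in Section \ref{secmodel}. It is large enough except at one kind of prime.\smallskip
\item The remaining primes are treated in Section \ref{seccrit} by means of $S^2$, $S^4$, $\C\P^2$ and $SU(3)/SO(3)$.\smallskip
\item The appendices contain the computations with weights and branching rules.
\end{itemize}

\section{The main result}\label{secmain}

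Let $\CC$ be the class of closed orientable Riemannian manifolds of pure dimension whose components are locally symmetric of nonnegative sectional curvature. Let $\gamma={\rm diag}(-1,-1,1,1)$ act on the unit sphere $S^3$, and put
$$\OO_n=(S^3)^n/\langle(\gamma,\dots,\gamma)\rangle\,.$$
This is an orientable orbifold. Its singular set $(S^1)^n$ has codimension $2n$ and isotropy group $\Z_2$.

\begin{theorem}\label{main}
For every sufficiently large $n$ there exist $M,M',M''\in\CC$, with $M'$ nonempty, such that the singular orbifold
$$(\OO_n\times M')\sqcup M''$$
and the manifold $M$ have the same pure dimension and the same spectrum of the Hodge Laplacian on $p$-forms for every $p$.
\end{theorem}

For an isometry $g$ of a closed manifold $M$ set
$$Z(M,g)=\sum_p y^p\,{\rm tr}\big(g^*e^{-t\Delta_p}\big),\qquad Z(M)=Z(M,1)\,.$$
The function $Z(M)$ is equivalent to the collection of all Hodge spectra, and it is defined for orbifolds as well. It is additive for disjoint unions and multiplicative for products. For a finite group of isometries
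\begin{equation}\label{average}
Z(M/G)=\frac1{|G|}\sum_{g\in G}Z(M,g)\,.
\end{equation}

\begin{corollary}\label{linear}
Let $d$ be sufficiently large. No additive real function on the group generated by the traces $Z$ of $d$-dimensional orbifolds vanishes on all connected manifolds and is positive on all connected orientable singular orbifolds.
\end{corollary}

\begin{proof}
Multiply the spaces of Theorem \ref{main} by a torus and sum over the components.
\end{proof}

The letters $r,s$ denote positive rational numbers unless stated otherwise. Let $M_s$ be $M$ rescaled so that the Laplacian is multiplied by $s$. Put
$$\theta_s=\sum_{n\in\Z}e^{-stn^2},\qquad\theta=\theta_1,\qquad [M,g]=\frac{Z(M,g)}{((1+y)\theta)^{\dim M}},\qquad [M]=[M,1]\,.$$
These functions lie in the field $\K$ of rational functions of $y$ with coefficients meromorphic for ${\rm Re}\,t>0$. Since $[S^1]=1$, the classes $[M]$ of nonempty $M\in\CC$ are closed under sums and products. Let $\RR\subset\K$ be the $\Q$-algebra generated by these classes and their inverses. The functions $\theta_s/\theta=[S^1_s]$ are units of $\RR$, and $\RR$ is preserved by the rescalings $t\mapsto st$. Set
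$$\sigma=4[S^3,\gamma]\,.$$

\begin{theorem}\label{ring}
We have $\sigma^n\in\RR$ for all sufficiently large $n$.
\end{theorem}

Theorem \ref{main} follows. Indeed, $[\OO_n]\in\RR$ by (\ref{average}), and clearing denominators we obtain $[\OO_n][M']=[M]-[M'']$. We multiply the three manifolds by powers of $S^1$ to make the dimensions agree.

\section{Heat traces and theta series}\label{sectraces}

We will use the functions
$$q^s=e^{st},\quad a=\frac{1+y^2}{(1+y)^2\theta^2},\quad b=\frac{y}{(1+y)^2\theta^2},\quad w=a+2b=\theta^{-2},$$
$$\xi=-2\theta'/\theta,\qquad f=\theta^4\,,$$
where the prime is the derivative with respect to $t$.

\subsection{Modular functions}
Write $t=-2\pi i\tau$. Let $F_N$ be the field of modular functions for $\Gamma_0(N)$ with rational Fourier coefficients. The union $F$ of all rescalings of all $F_N$ is a field. For $\kappa\in F^\times$ define $v(\kappa)\in\Q$ by the condition that $\kappa(t)e^{v(\kappa)\pi^2/t}$ has a finite nonzero limit as $t\to0^+$. This is a valuation. Let $\fo$ be its ring and $J$ the maximal ideal. Rescaling by $s$ divides $v$ by $s$, so
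$$J=J^2\,.$$
The function $f$ is a modular form of weight $2$ and $f\sim\pi^2/t^2$. Hence $\kappa'\in Jf$ for $\kappa\in\fo$.

Put $\theta^-_s=\sum(-1)^ne^{-stn^2}$ and $\eps_s=\theta_s^-/\theta_s=2\theta_{4s}/\theta_s-1\in\RR\cap F$. By Poisson summation $v(\eps_s)=1/(4s)$, and
$$\xi_s:=-2\theta_s'/\theta_s=\xi+\mu_sf,\qquad \xi^-_s:=-2(\theta^-_s)'/\theta^-_s\in\xi_s+\fo^\times f\,,$$
where $\mu_s\in J$ and $v(\mu_r-\mu_s)=1/r$ for $r>s$.

For a Euclidean lattice $\Lambda$ with rational scalar products let $\Theta_\Lambda=\sum_{x\in\Lambda}e^{-t|x|^2}$. The quotient $\Theta_\Lambda/\theta^{{\rm rk}\,\Lambda}$ is the class of a flat torus, so it is a unit of $\RR$. For a polynomial $P$ let $\langle P\rangle_\xi$ be its mean with respect to the Gaussian weight $e^{-|x|^2/\xi}$. This is a polynomial in $\xi$. The following statement is a form of the quasimodularity of theta series, cf.~\cite{KZ}.

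\begin{proposition}\label{theta}
Let $x_0\in\frac12\Lambda$ and let $P$ be an even rational polynomial of degree at most $2N$. Then
$$\Theta_\Lambda^{-1}\sum_{x\in x_0+\Lambda}P(x)e^{-t|x|^2}\ \in\ \langle P\rangle_\xi+\sum_{j+k\le N}J\xi^jf^k\,.$$
\end{proposition}

\begin{proof}
We may assume that $P=|x|^{2i}H$ with $H$ harmonic and homogeneous of degree $2k$. The coset is either $\Lambda$ or the difference of two lattices. By the theorem of Hecke, Schoeneberg and Shimura \cite[\S2]{Shi}, its theta series with coefficients $H$ is, after rescaling, a modular form of weight $\frac12{\rm rk}\,\Lambda+2k$ with the same character as $\Theta_\Lambda$. So it equals $\kappa\Theta_\Lambda f^k$ with $\kappa\in F$, and Poisson summation gives $\kappa\equiv H(0)$ modulo $J$. Now apply $(-d/dt)^i$, using
$$\kappa'\in Jf,\quad f'=-2\xi f,\quad \Theta_\Lambda'/\Theta_\Lambda\in-\tfrac12({\rm rk}\,\Lambda)\xi+Jf,\quad \xi'\in-\xi^2+Jf^2\,.$$
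The last relation holds because $\theta\theta''-3\theta'^2$ is modular of weight $5$ and exponentially small. Modulo $J$ these are the rules for differentiating the Gaussian integral, with $\xi$ in place of $1/t$.
\end{proof}

\subsection{Odd spheres and Lie groups}
On a compact symmetric space the Hodge Laplacian is the Casimir operator \cite{IT}. The spectra of spheres, computed in \cite{IT}, give
\begin{equation}\label{sphere}
Z(S^{2N+1})=\frac{1+y}{(2N)!}\sum_{j=-N}^N\binom{2N}{N+j}y^{N+j}q^{j^2}\sum_{x\in\Z}e^{-tx^2}\!\!\prod_{\substack{0\le i\le N\\ i\ne|j|}}\!\!(x^2-i^2)\,.
\end{equation}
Here the terms with $|x|>N$ count the coexact $(N+j)$-forms and their differentials. The remaining terms add up to $1+y^{2N+1}$.

Let $G$ be a simply connected compact simple group with a bi-invariant metric which is rational on the weight lattice $\Lambda$. Let $N$ be the number of positive roots and $\rho$ their half-sum. Define polynomials $m_\mu$ by
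\begin{equation}\label{mult}
\prod_{\alpha>0}\big(a+b(e^\alpha+e^{-\alpha})\big)=\sum_\mu m_\mu(a,b)\,e^\mu\,.
\end{equation}
The weight $\mu$ occurs in the exterior algebra of the Lie algebra with graded multiplicity $(1+y)^{{\rm rk}\,G}m_\mu(1+y^2,y)$. The representation of $G\times G$ given by the highest weight $\lambda-\rho$ and the dual of $\lambda'-\rho$ has eigenvalue $\frac12(|\lambda|^2+|\lambda'|^2)-|\rho|^2$. Its multiplicity in the space of forms is the alternating sum, over $g$ in the Weyl group, of the multiplicities of the weights $g\lambda'-\lambda$. We use the Weyl dimension formula and substitute $\lambda=x-\mu/2$, $\lambda'=x+\mu/2$. Up to a positive rational factor $Z(G)$ equals
\begin{multline}\label{group}
(1+y)^{{\rm rk}\,G}\sum_\mu m_\mu(1+y^2,y)\,q^{c_\mu}\sum_{x\in\Lambda+\mu/2}P_\mu(x)e^{-t|x|^2},\\
c_\mu=|\rho|^2-\tfrac14|\mu|^2,\qquad P_\mu(x)=\prod_{\alpha>0}\big((\alpha,x)^2-\tfrac14(\alpha,\mu)^2\big)\,.
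\end{multline}

Formula (\ref{sphere}) has the same shape once the terms $\pm j$ are combined. In both cases $c_\mu\ge0$, and $m_\mu(a,b)$ is a multiple of $b^N$ when $c_\mu=0$. We call the polynomial
$$h(s)=s^N\sum_\mu m_\mu(a,b)\,q^{sc_\mu}\langle P_\mu\rangle_{\xi/s}\,,$$
taken up to a constant factor, the \emph{principal part} of the space $M$. By Proposition~\ref{theta}
\begin{equation}\label{error}
[M_s]=(\text{a unit of }\RR)\cdot(h(s)+{\rm err})\,,
\end{equation}
where ${\rm err}$ is a $J$-linear combination of the monomials
\begin{equation}\label{monomials}
b^N\xi^jf^k,\qquad q^ra^ib^{N-i}\xi^jf^k\qquad(j+k\le N,\ r>0)\,.
\end{equation}

We need the principal parts $X$, $Y$, $W$, $U$, $U'$, $U''$ of the six spaces $S^3$, $S^5$, $S^7$, $SU(3)$, $SU(4)$, $G_2$. With $x=q^s$, and with $|\alpha|^2=4$ for $SU(3)$, the first four are
\begin{align*}
X={}&(ax+2b)\xi-4bs,\\
Y={}&(a^2-2b^2)x^4(3\xi^2-2\xi s)+4abx(3\xi^2-8\xi s)\\
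&+6b^2(3\xi^2-10\xi s+16s^2),\\
W={}&(a^3-3ab^2)x^9(15\xi^3-30\xi^2s+16\xi s^2)\\
&+6b(a^2-2b^2)x^4(15\xi^3-60\xi^2s+36\xi s^2)\\
&+15ab^2x(15\xi^3-78\xi^2s+144\xi s^2)\\
&+20b^3(15\xi^3-84\xi^2s+196\xi s^2-288s^3),\\
U={}&(a^3+2b^3)x^4\xi^3+ab(a+b)x^3(6\xi^3-18\xi^2s+9\xi s^2-2s^3)\\
&+ab^2x(6\xi^3-54\xi^2s+81\xi s^2)+b^3(6\xi^3-72\xi^2s+144\xi s^2-128s^3).
\end{align*}
For the last two we need only the value at $\xi=0$. For any group it is
\begin{equation}\label{xizero}
h(s)|_{\xi=0}=(-s)^N\sum_{\mu\text{ regular dominant}}d_\mu\, m_\mu(a,b)\,q^{sc_\mu},\qquad d_\mu\in\Q_{>0}\,.
\end{equation}
The weight $2\rho$ has $m_\mu=b^N$. The other multiplicities are computed in Appendix~\ref{appweights}. For $b=1$ and $c=a(a+1)$ they are
\begin{equation}\label{table}
\begin{array}{ll}
SU(3):& c\,;\\
SU(4):& c,\quad c,\quad c(a+1)\,;\\
G_2:& m_7=c^2+c(a+2)+a,\quad m_{13}=c(a+2),\\
& m_{19}=c+a,\quad m_{21}=c\,.
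\end{array}
\end{equation}
For $G_2$ the exponent $c_n$ belonging to $m_n$ is proportional to $28-n$.

\subsection{Twisted traces}
Put $\chi_n(\varphi)=\sin n\varphi/\sin\varphi$. The functions on $S^3$ form the representations of $SU(2)^2$ of dimensions $(n,n)$, with eigenvalue $n^2-1$. The coexact $1$-forms form those of dimensions $(n\pm1,n\mp1)$, $n\ge2$, with eigenvalue $n^2$. So the isometry $x\mapsto e^{i\varphi}xe^{-i\psi}$ of the unit quaternions has trace
$$(1+y)\sum_{n\in\Z}\Big(\tfrac12(1+y^2)q\,\chi_n(\varphi)\chi_n(\psi)+y\,\chi_{n+1}(\varphi)\chi_{n-1}(\psi)\Big)e^{-tn^2}.$$
Writing $\doteq$ for equality up to a unit of $\RR$, we obtain
\begin{align}
[S^3_s]&\doteq\widetilde X_s:=(aq^s+2b)\xi_s-4sb,\label{id}\\
[S^3_s,-1]&\doteq\eps_s\big((2b-aq^s)\xi^-_s-4sb\big),\label{anti}\\
[S^3_s,\gamma]&\doteq(1-\eps_s)aq^s-2(1+\eps_s)b.\label{rot}
\end{align}
For $s=1$ the right side of (\ref{rot}) is exactly $\sigma$. For $\psi=0$ and $\varphi=\frac\pi2$ or $\frac{2\pi}3$ we get
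\begin{equation}\label{lens}
[S^3_s,e^{i\varphi}]=\frac{aq^s+2b\cos\varphi}{2w}\cdot\frac{\sum n\chi_n(\varphi)e^{-stn^2}}{\theta^3}-b\,\frac{\sum\cos(n\varphi)e^{-stn^2}}\theta\,.
\end{equation}
This class lies in $\RR$, by (\ref{average}) applied to lens spaces. The last fraction lies in $\RR$ as well. The function $n\mapsto\chi_n(\varphi)$ is the odd quadratic character modulo $4$ or $3$. Hence the first sum is a nonzero form of weight $\frac32$ with the character of $\theta_s^3$, respectively $\theta_s^2\theta_{3s}$, see \cite[\S2]{Shi}, and its quotient by $\theta^3$ lies in $F^\times\RR^\times$.

The rotations of the torus $(S^1)^2$ by $\frac\pi2$ and $\pi$ have the classes $a$ and $a-2b$. Finally, consider the isometry $(x_1,x_2,\zeta)\mapsto(\gamma x_2,x_1,\bar\zeta)$ of $S^3_s\times S^3_s\times S^1$. It has order $4$ and preserves orientation. Its trace is $1-y$ times $Z(S^3_s,\gamma)$ evaluated at $(-y^2,2t)$, so up to a unit its class is
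\begin{equation}\label{swap}
(a-2b)\big((1-\eps_{2s})(a^2-2b^2)q^{2s}+2(1+\eps_{2s})b^2\big)\,.
\end{equation}

\section{Exponentially small terms}\label{secsmall}

An isometry can be made free by combining it with a rotation of a circle, as is done for flat spaces in \cite{MR,Part2}. Let $g$ be an orientation preserving isometry of $M\in\CC$ with $g^4=1$. Together with the quarter-turn of $S^1_{s/4}$ it generates a free action of $\Z_4$. Comparing the quotients by $\Z_4$ and $\Z_2$ we find
\begin{equation}\label{free}
\eps_s\,[M,g]\in\RR\qquad\text{for all }s\,.
\end{equation}
Thus $\sigma\in\RR_\fp$ if the prime $\fp$ misses some $\eps_s$. In this section $\fp$ is a prime of $\RR$ containing all $\eps_s$, and $L=\RR_\fp$, with maximal ideal $\fm_L$.

We will repeatedly use the following fact \cite[VI, \S1]{Bou}. The integral closure of a local subring of a field is the intersection of the valuation rings of that field which dominate it.

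\begin{proposition}\label{cusp}
We have $\fo\subset L$ and $J\subset\fm_L$.
\end{proposition}

\begin{proof}
The assumption on $\fp$ is invariant under rescaling, and the $\eps_s$ generate $J$. So it is enough to prove that $L_N=L\cap F_N$ equals $\fo_N=\fo\cap F_N$ for $N=4m^2$ with $m$ even.

A valuation ring of $F_N$ dominating $L_N$ is a point of $X_0(N)$ where $\eps_1$ vanishes. The function $\theta^-_1(\tau)=\theta(\tau+\frac12)$ vanishes only at cusps with odd denominator. So the point is a cusp with odd denominator $c\mid N$. Suppose a prime $\ell$ divides $c$. Let $\Lambda$ be a maximal order in the quaternion algebra ramified at $\ell$ and $\infty$, with the reduced norm. Then $\Theta_\Lambda$ is modular of weight $2$ for $\Gamma_0(\ell)$. Under this group our cusp is equivalent to $\infty$, where $\Theta_\Lambda$ has constant term $1$. Under $\Gamma_0(4)$ it is equivalent to $0$, where $f$ has constant term $-\frac14$. Hence $4+\Theta_\Lambda/f$ vanishes at the cusp. But this function is the class of a union of five tori, so it is a unit of $L_N$. This contradiction shows that $c=1$.

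It follows that $\fo_N$ is the integral closure of $L_N$. Its residue field is $\Q$, and its uniformizer $\varpi=m\theta_{m^2}/\theta-1$ lies in $L_N$. The ring $\fo_N$ is a localization of the integral closure $D$ of $\Q[\varpi]$ in $F_N$, and it is integral over $L_ND$. So $\fo_N=L_ND$ is finite over $L_N$, and Nakayama's lemma gives $L_N=\fo_N$.
\end{proof}

We borrow from almost ring theory \cite{GaRa} the definition
$$L_*=\{x\in\K\;:\;Jx\subset L\}\,.$$
Since $J=J^2$, this is a ring, $JL_*\subset\fm_L$, and $Jx\subset L_*$ implies $x\in L_*$.

\begin{proposition}\label{lift}
The ring $L_*$ contains $a$, $b$, $q^s$, $q^s/w$ and the monomials {\rm(\ref{monomials})}. Therefore all principal parts $h(s)$ are units of $L$, and $\sigma^n-(aq-2b)^n\in L$ for all $n$.
\end{proposition}

\begin{proof}
By (\ref{free}) applied to the torus, to (\ref{rot}) and to (\ref{swap}) we obtain successively
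\begin{equation}\label{start}
a,\ b,\ aq^s,\ b^3q^s\in L_*\,.
\end{equation}
Put $z=b/w$, $p_s=(1-2z)q^s=aq^s/w$, $E=w\xi$, $\nu=wf=1/w$ and $E_s=E+\mu_s\nu$. Then the unit (\ref{id}) is
$$\widetilde X_s=(p_s+2z)E_s-4sb\,.$$

\emph{Step 1: $z,z\nu,zE\in L_*$.} Consider the ring $C=F\RR$. It contains $b$ by (\ref{free}), and then $p_s$ and $z$ by (\ref{lens}). Let $D$ be the ideal of those $x\in C$ for which $xE,x\nu\in C$. Put $e_s=p_s+2z$. Since $e_sE_s\in C$ and the $\mu_s$ are distinct, $e_se_{s'}\in D$ for $s\ne s'$. The identity
$$(1-2z)e_{s+s'}+2z(e_s+e_{s'})=2z+e_se_{s'}$$
multiplied by $e_r$, where $r,s,s',s+s'$ are distinct, shows that $ze_r\in D$ for all $r$. Then the same identity gives $p_{s+s'}\in D$. So all $p_s$ lie in $D$. Hence $zE_s\in C$ for all $s$, and therefore $zE,z\nu\in C$.

Let $x\in C$ and $j\in J$. Rescaling by a large $s$ makes the valuations of the coefficients of $x$ close to zero, so $j\cdot x(st)\in L$. Rescaling fixes $z$. Up to units of $\RR$ it fixes $z\nu$ and takes $zE$ to $zE+\mu_sz\nu$. The claim follows, and by the formula for $\widetilde X_s$ also $p_sE_s\in L_*$.

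\emph{Step 2: $p_s\nu,p_sE\in L_*$.} From (\ref{anti}) and Step 1 we get $\eps_re_r\nu\in L_*$ for all $r$. We have
$$\big(\widetilde X_r-(\mu_r-\mu_s)e_r\nu\big)\,p_s\nu=e_r\nu\cdot p_sE_s-4r\cdot aq^s\cdot z\nu\,.$$
For $r>s$ we have $\mu_r-\mu_s\in\eps_rJ$, so the bracket is a unit of $L$. Thus $\eps_rp_s\nu\in L_*$ for all $r>s$. These $\eps_r$ generate $J$, so $p_s\nu\in L_*$, and then $p_sE\in L_*$.

\emph{Step 3.} By (\ref{start}) we have $z^6q^s=b^3q^s(z\nu)^3\in L_*$. Multiplying
$$q^s=p_s\big(1+2z+\dots+(2z)^6\big)+2^7z\cdot z^6q^s$$
by $1$, $E$ and $\nu$ we see that $q^s,q^sE,q^s\nu\in L_*$. The monomials (\ref{monomials}) are products of $b$, $zE$, $z\nu$, or of $z$, $1-2z$, $q^sw$, $q^sE$, $q^s\nu$. The last assertions follow from (\ref{error}) and (\ref{rot}).
\end{proof}

\section{The ring of principal parts}\label{secmodel}

In this section $a,b,\xi$ are independent variables over the group algebra of $\Q$. We work in the ring $\PP=\Q[q^r:r\in\Q][a,b,\xi]$, and we put $w=a+2b$. Let $A\subset\PP$ be the $\Q$-algebra generated by the six principal parts $h(s)$ for all $s$. Our goal is to show that high powers of
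$$\sigma_0=aq-2b$$
lie in the localizations of $A$. We compare $A$ with two larger rings.

\subsection{Two rings containing $A$}
Let $I$ be the span of the products of $q^r$, $r>0$, with a monomial in $a$, $b$, $a\xi$, $b\xi$ which is not a power of $b$. It is an ideal of the ring
$$B_0=\Q[b,b\xi]\oplus I\,.$$
We have $A\subset B_0$, since all entries of (\ref{table}) are divisible by $a$.

Let $B$ be the ring generated by $q^r$ $(r\in\Q)$, $a$, $b$, $E=w\xi$ and $V_r=b\xi(q^r-1)$. The next statement is a version of the cancellation discovered by Patodi \cite{Pat}.

\begin{proposition}\label{inB}
We have $A\subset B$, and $h(s)-h(s)|_{\xi=0}$ lies in the ideal of $B$ generated by $E$ and the $V_r$.
\end{proposition}

\begin{proof}
It suffices to show that the coefficient of $w^{N-i}b^i\xi^k$ in $h(s)$ vanishes at $q=1$ to order at least $i+k-N$. For the spheres the relevant coefficients are listed in Appendix \ref{appweights}. For a group let $\nabla_\alpha$ be the central second difference in $\mu$ with step $\alpha$. Then $h(s)/s^N$ is the value at $\mu=0$ of
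$$\prod_{\alpha>0}(w+b\nabla_\alpha)\big(q^{sc_\mu}\langle P_\mu\rangle_{\xi/s}\big)\,.$$
Put $q=e^u$. The coefficient of $\xi^ku^j$ in the last bracket has degree at most $2(N-k+j)$ in $\mu$. It is killed by $i$ second differences if $j<i+k-N$.
\end{proof}

By a \emph{point} we mean a homomorphism from $B$ to an algebraically closed field, and by a tangent vector a derivation $\delta$ of $B$ at this point. Let $\chi(r)$ be the value of $q^r$; it is a character of $\Q$. We write $\delta q^r=r\chi(r)\,\delta u$. If $\chi\ne1$ or $w\ne0$, then $a\xi$ and $b\xi$ are regular at the point.

To treat $\chi=1$ we substitute $q^r=e^{ru}$ and $V=b\xi u$. This embeds $B$ in
\begin{equation}\label{quadric}
\Q[[u]][w,b,E,V]/(wV-Ebu)\,.
\end{equation}
Points with $\chi=1$ and their tangent vectors extend to this ring, with $u=0$. Modulo $u^2$ each $h(s)$ is a polynomial in $s$. The explicit formulas give
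\begin{equation}\label{expand}
\begin{aligned}
X={}&E+s(Eu-2V-4b)+s^2(\tfrac12Eu^2-Vu)+\dots\\
Y={}&3E^2+sE(12Eu-2w-36V-24b)\\
&+s^2(24E^2u^2-8Ewu-90EVu+36V^2+48Vb+96b^2)+\dots\\
U={}&E^3+sE^2(4Eu-6V-18b)+\dots
\end{aligned}
\end{equation}
Modulo $(E,u)$ we have $W=-360s^3(5V^3+6V^2b+8Vb^2+16b^3)$. In the coordinates $\ell=V+2b$, $T=V-b$ we thus have, modulo $(E,u)$,
\begin{equation}\label{cubic}
\begin{gathered}
X=-2s\ell,\qquad Y=4s^2(5\ell^2+4T^2),\\
W=-\tfrac{40}3s^3(35\ell^3+84\ell T^2+16T^3)\,.
\end{gathered}
\end{equation}

\subsection{Separation of points}
We distinguish three kinds of points:
\begin{itemize}
\item \emph{Euler points}: $a=E=0$, $b\ne0$, so that $\xi=0$;
\item \emph{flat points}: $\chi=1$, $w=b=V=0$, $E\ne0$;
\item \emph{critical points}: $\chi=1$, $w=E=0$, $V=b\ne0$.
\end{itemize}

\begin{proposition}\label{separate}
Consider a point which is not an Euler point and at which $X(s)$ is not identically zero.
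\begin{enumerate}
\item No other point has the same restriction to $A$, and this restriction does not factor through $B_0/I$.
\item If a nonzero tangent vector $\delta$ kills $A$, then the point is flat or critical. In the critical case $\delta u=\delta w=\delta E=0$ and $\delta V=-2\delta b$.
\end{enumerate}
Moreover, at a point where all $h(s)$ vanish we have $b=E=V_r=0$.
\end{proposition}

\begin{proof}
We reconstruct the point from the functions $s\mapsto h(s)$, and we examine a tangent vector $\delta$ killing them. Note that these functions are polynomials if $\chi=1$ or if they factor through $B_0/I$.

\emph{Suppose $\chi\ne1$.} The functions $s^j\chi(cs)$, for $j\ge0$ and $c\in\Q$, are linearly independent. So $X$ determines $a\xi$, $b\xi$ and $b$. Moreover $\delta$ kills these three functions and $a\xi\,\delta u=0$. In each of the following cases some $h(s)$ is not a polynomial.

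If $a\xi\ne0$, then $X$ gives $\chi$, and $\delta u=0$. The coefficient of $s\chi(4s)$ in $Y$ is $-2(a\cdot a\xi-2b\cdot b\xi)$. It gives $a$, and $\delta a=0$.

If $a\xi=0$ and $b\xi\ne0$, the relation $a\cdot b\xi=b\cdot a\xi$ gives $a=\delta a=0$. The nonpolynomial part of $Y$ is $-2b\xi(3b\xi-2bs)\chi(4s)$. It gives $\chi$, and $\delta u=0$.

If $a\xi=b\xi=0$, then $b\ne0$, $\xi=\delta\xi=0$ and $a\ne0$. We use (\ref{xizero}) and (\ref{table}). For $a\ne-b$ the character is determined by $U$. For $a=-b$ the function $U$ is a polynomial, and the nontrivial characters in $U''$ are $\chi(c_7s)$ and $\chi(c_{19}s)$. This unordered pair determines $\chi$, because $c_7^2\ne c_{19}^2$. In both cases $m_{19}-m_{21}=ab^5$ gives $a$, and $\delta a=\delta u=0$.

\emph{Suppose $\chi=1$ and $E\ne0$.} The terms of (\ref{expand}) of degree at most one in $s$ determine $E$, $V$, $b$ and $w$. The constant terms satisfy $Y(0)=3X(0)^2$, whereas $Y(0)=\frac92X(0)^2$ modulo $I$. For $\delta$ the same terms give
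$$\delta E=0,\qquad\delta w=6\,\delta V=6\,\delta b=E\,\delta u\,.$$
Assume $\delta u\ne0$. The coefficient of $s^2$ in $X$ gives $V=0$. Then the relation in (\ref{quadric}) gives $w=6b$, and the coefficient of $s^2$ in $Y$ gives $w=5b$. So the point is flat.

\emph{Suppose $\chi=1$ and $E=0$.} Then $\delta E=0$. By (\ref{cubic}) we know $\ell$, $T^2$ and $T^3$, hence $V$ and $b$.

If $V\ne0$, then $w=0$ by (\ref{quadric}). The coefficient of $s^2$ in $X$ gives $\delta u=0$, and then $\delta w=0$ by (\ref{quadric}). By (\ref{cubic}) we have $\delta\ell=0$ and $T\,\delta T=0$. So $\delta=0$ unless the point is critical.

If $V=0$, then $T=-b\ne0$. The terms of $X$, $Y$, $W$ which contain $u$ lie in $u\cdot(E,V)$, so (\ref{cubic}) again gives $\delta V=\delta b=0$. By Proposition \ref{inB} we may now use (\ref{xizero}). By (\ref{table}) the coefficients of $s^N$ in $U$, $U'$, $U''$ determine successively $a(a+b)$, $a^2(a+b)$ and $a$, as polynomials in these coefficients and $b^{\pm1}$. In particular $\delta a=0$. The coefficient of $s^4$ in $U$ gives $a(a+b)\delta u=0$, where $a\ne0$. If $a=-b$, then $m_7=m_{19}=-b^6$ and $m_{13}=m_{21}=0$, so the coefficient of $s^7$ in $U''$ gives $\delta u=0$.

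The reconstruction for $\chi=1$, $E=0$ is valid for Euler points too. A restriction which factors through $B_0/I$ and has $X(0)=0$ is the restriction of an Euler point with $\chi=1$. This completes the proof of (1) and (2). The last assertion follows from the formula for $X$ if $\chi\ne1$, and from (\ref{expand}) and (\ref{cubic}) if $\chi=1$.
\end{proof}

\subsection{Integrality}
From now on we consider only primes $\fq\subset A$ which contain no $X(s)$. We call $\fq$ an \emph{Euler prime} if it contains $A\cap I$. The map $A\to B_0/I$ is onto, by the formula for $X$. So by Proposition \ref{separate} a point over $\fq$ is an Euler point if and only if $\fq$ is an Euler prime.

\begin{proposition}\label{integral}
Let $\VV$ be a valuation ring of the fraction field of $\PP$ which dominates $A_\fq$. If $\fq$ is not an Euler prime, then $B\subset\VV$. If $\fq$ is an Euler prime, then $B_0\subset\VV$ and $I\subset\fm_\VV$.
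\end{proposition}

\begin{proof}
We write the valuation multiplicatively. It is trivial on $\Q$.

\emph{Suppose $|q|=1$.} The maximum $m$ of $|w|$, $|b|$, $|E|$, $|V_r|$ is attained, because either some $q^r-1$ is a unit or all of them, for $r\neq0$, have the same value. Assume $m>1$. Dividing $a$ and $b$ by an element of value $m$ and reducing, we get a point where all $h(s)$ vanish. By Proposition \ref{separate} we have $|w|=m>|b|,|E|$. So $|a|=m$ and $|\xi|<1$.

The functions $q^s$ and $s$ stay independent in the residue field, and all $X(s)$ are units. Hence $\max(|a\xi|,|b|)=1$. Now $Y(s)\in\VV$ gives $|a^2\xi|\le1$, so $|a\xi|<1$ and $|b|=1$. The term $-2s^3q^{3s}a^2b$ of $U(s)$ has value $m^2$, and all other terms have value at most $m$. This contradicts $U(s)\in\VV$.

Thus $B\subset\VV$. If $\fq$ is an Euler prime, the reduction is an Euler point. Then $|a|,|\xi|<1$, so $B_0\subset\VV$ and $I\subset\fm_\VV$.

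\emph{Suppose $|q|\ne1$.} Write $h(s)=\sum p_{c,j}s^jq^{cs}$. Evaluate $h$ on an arithmetic progression with first term $s_0$ and step $\eta$, and invert the confluent Vandermonde matrix. We obtain
$$|p_{c,j}q^{cs_0}|\le\max(|q|,|q|^{-1})^{C\eta}$$
with an integer $C$ independent of $s_0$ and $\eta$. These two positive rational numbers are arbitrary, so $|p_{c,j}q^r|<1$ for all $c>0$ and $r>0$.

Applied to $X$ this gives $|a\xi q^r|<1$ and $\max(|b|,|b\xi|)=1$. Applied to the coefficient $3(a^2-2b^2)\xi^2$ of $Y$ it gives $|b\xi q^r|<1$. If $b\xi$ is a unit, then $|aq^r|=|b\cdot a\xi q^r|<1$. If $b$ is a unit, then $|aq^r|<1$ follows from $U''$ and $m_{19}-m_{21}=ab^5$. So $B_0\subset\VV$, $I\subset\fm_\VV$, and $\fq$ is an Euler prime.
\end{proof}

If $\fq$ is not an Euler prime, then $B_\fq=B\otimes_AA_\fq$ is integral over $A_\fq$. By Proposition \ref{separate} its geometric fibre has exactly one point. So $B_\fq$ is local, with the same residue field as $A_\fq$. We call $\fq$ flat or critical if this point is such.

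\begin{proposition}\label{noneuler}
If $\fq$ is not an Euler prime, then $B_\fq$ is finite over $A_\fq$. If moreover $\fq$ is neither flat nor critical, then $B_\fq=A_\fq$. If $\fq$ is flat, then $\sigma_0^n\in A_\fq$ for all large $n$.
\end{proposition}

\begin{proof}
Choose $r$, with $\chi(r)\ne1$ if $\chi\neq1$. The ring $R=A_\fq[q^{\pm r},a,b,E,V_r]$ is finite over $A_\fq$. For an integer $m>0$ the ring $R[q^{r/m}]$ is finite and unramified over $R$, and it is local with the same residue field. Hence it equals $R$. The element $(q^r-1)/(q^{r/m}-1)$ is a unit, so $V_{r/m}\in R$. Thus $R=B_\fq$.

If $\fq$ is neither flat nor critical, the fibre is a reduced point by Proposition \ref{separate}, and Nakayama's lemma gives $B_\fq=A_\fq$.

Let $\fq$ be flat. Primes contained in $\fq$ are not Euler primes. They are not critical, because $E$ is a unit of $B_\fq$. So every prime of $B_\fq$ containing the conductor of $B_\fq$ into $A_\fq$ is a flat point, and there $\sigma_0$ vanishes. Hence a power of $\sigma_0$ lies in the conductor.
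\end{proof}

\subsection{Euler primes}

\begin{proposition}\label{euler}
If $\fq$ is an Euler prime, then $B_0\subset A_\fq$. In particular $\sigma_0\in A_\fq$.
\end{proposition}

\begin{proof}
Invert in $A$ all $X(s)$, and then all elements congruent to $1$ modulo the ideal generated by $A\cap I$. The maximal ideals of the resulting ring $A'$ are Euler primes. So $B_0$ is integral over $A'$ by Proposition \ref{integral}.

Let $\fq'$ be a prime of $A'$ which is not an Euler prime. We claim that its point has $\chi\ne1$ or $w\ne0$. The homomorphism $A\to\Q[E,b,V]$ given by $u=w=0$ is finite, because by (\ref{expand}) its image contains $E$, $\ell$ and $T^2$. If $\fq'$ contained its kernel, then an Euler prime containing $\fq'$ would lie under a point with $w=0$. But Euler points have $w\ne0$. This proves the claim. It follows that $\fq'$ is neither flat nor critical and that $B_0\subset B_{\fq'}=A_{\fq'}$.

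Consider the finite extension $A'\subset A'[b,b\xi,aq,a\xi q,b\xi q]$. By the above, every prime containing its conductor lies over an Euler prime. By Proposition \ref{integral} it contains $aq$, $a\xi q$ and $b\xi q$. So for some $n$ the conductor contains all products of at least $n$ of these three elements. The automorphisms $q^r\mapsto q^{sr}$, $\xi\mapsto\xi/s$ preserve $A'$, and they allow us to replace the exponent of $q$ in such a product by any positive one. Therefore $I^n\subset A'\subset A_\fq$.

Let $I'=IA_\fq$, an ideal of $B_0A_\fq$. Since $I'^n\subset A_\fq$, it remains to prove that $A_\fq\to B_0A_\fq/I'^2$ is onto. Splitting $q^r=q^{r/2}q^{r/2}$ we see that $b\xi I\subset I^2$. Also $b\cdot a\xi q^r=b\xi\cdot aq^r\in I^2$. So $b$ acts on $I'/I'^2$ as the unit $-X(1)/4$, and $a\xi q^r\in I'^2$. Hence $X(s)\equiv2b\xi-4bs$, and $b$, $b\xi$ lie in the image. Modulo $\Q[b,b\xi]+I'^2$ we have
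$$Y(s)\equiv4sb\cdot b\xi q^{4s},\qquad U(s)\equiv-2s^3b^2\cdot aq^{3s}\,.$$
So all $b\xi q^r$ and $aq^r$ lie in the image. Together with $b$, $b\xi$ and $a\xi q^r$ they generate $B_0$.
\end{proof}

\section{Critical primes}\label{seccrit}

We return to the ring $L=\RR_\fp$ of Section \ref{secsmall}. By Proposition \ref{lift} the evaluation $\PP\to\K$ maps $A$ to $L$, and the preimage $\fq$ of $\fm_L$ contains no $X(s)$. When $\fq$ is critical we need four more spaces.

\subsection{Four more traces}
Put
$$\Phi_k(s)=w\sum_{n=1,2,\dots}n^ke^{-stn^2},\qquad\Psi_k(s)=w\sum_{n=\frac12,\frac32,\dots}n^ke^{-stn^2}\,.$$
We use these series for $k=1,3$, and only through the obvious relation
\begin{equation}\label{double}
\Phi_k(s/4)=2^k\big(\Phi_k(s)+\Psi_k(s)\big)\,.
\end{equation}
Scale $\C\P^2$ so that the eigenvalues on functions are $n^2-1$. The spectra in \cite{IT} give, with $\Phi_k=\Phi_k(s)$ and $\Psi_k=\Psi_k(s)$,
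\begin{align}
[S^2_s]&=2q^{s/4}\Psi_1-2b,\label{S2}\\
[S^4_s]&=\tfrac13(a-b)q^{9s/4}(\Psi_3-\tfrac14\Psi_1)+bq^{s/4}(\Psi_3-\tfrac94\Psi_1)+2b^2,\label{S4}\\
[\C\P^2_s]&=aq^s\Phi_3+2bq^{s/4}(\Psi_3-\tfrac94\Psi_1)+3b^2.\label{CP2}
\end{align}
Let $T_j$ and $T'_j$ be the sums of $x^je^{-stx^2}/\theta_s$ over $\Z$ and over $\frac12+\Z$. In Appendix \ref{appwu} we show that
\begin{multline}\label{wu}
[(SU(3)/SO(3))_s]\doteq q^{3s}\big(bT_2\Phi_1(3s)+\tfrac12aT'_2\Psi_1(3s)\big)\\
-q^{3s}\big(b\Phi_3(3s)+\tfrac12aT_0'\Psi_3(3s)\big)\\
-\big(\tfrac12abq^{9s/4}(T_2'-\tfrac14T_0')+b^2(T_2-1)\big)\,.
\end{multline}

\begin{proposition}\label{critical}
If $\fq$ is critical, then $L$ contains the image of $B$.
\end{proposition}

\begin{proof}
Let $R\subset\K$ be generated by $L$ and the image of $B$. By Proposition \ref{noneuler} and the remarks before it, $R$ is finite over $L$ and local, with the same residue field. Suppose $R\ne L$. By Nakayama's lemma there is a nonzero $L$-derivation $\delta$ of $R$ into the residue field. By Proposition \ref{separate} it kills $w$ and $q^r$, and $\delta b\ne0$.

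The elements $a$, $b$ and $V_1$ are units of $R$, and all $q^r-1$ with $r\ne0$ generate the same ideal. Consider the ideals
$$\fb=(w,q-1)R\ \subset\ \fa=\{x\in\fm_R\;:\;\delta x=0\}\,.$$
We have $\fm_L\subset\fa$ and $1/\xi=b(q-1)/V_1\in\fb$. Also $J\subset\fb$, since $q/w\in L_*$. We will show that $b\in L+\fa$, which contradicts $\delta b\ne0$.

By (\ref{S2}) we have $\Psi_1(s)\in R$. Next we compute in the $R$-module $\K/R$. By (\ref{CP2})
$$\Phi_3(s)=\lambda_s\Psi_3(s),\qquad\text{where }\ \lambda_s=-2b/(aq^{3s/4})\in1+\fb\,.$$
So by (\ref{double}) the elements $\Psi_3(s)$ and $\Psi_3(s/4)$ generate the same submodule. By (\ref{S4}) this submodule is killed by
$$w-3b(1-q^{-2s})\qquad\text{and}\qquad w-3b(1-q^{-s/2})\,.$$
These two elements generate $\fb$. Thus for all $s$
$$\fb\,\Psi_3(s)\subset R,\qquad\Phi_3(s)-\Psi_3(s)\in R\,.$$

Now look at (\ref{wu}). By Proposition \ref{theta} we have $T_0'\in1+J$, while $T_2$ and $T_2'$ lie in $\xi/(2s)+J+J\xi+Jf$. The second line lies in $R$, because $\frac12aT_0'\equiv-b$ modulo $\fb$. The third line lies in $R$ by Proposition \ref{lift} and the identity $(aq^r+2b)\xi=Eq^r-2V_r$. Hence the first line lies in $R$ too. Multiply it by $2s/\xi\in\fa$. By Proposition \ref{lift} the coefficients of $\Phi_1$ and $\Psi_1$ become elements of $R$ congruent to $b$ and $-b$ modulo $\fa$. We conclude that for all $s$
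$$\Phi_1(s)\in R,\qquad\Phi_1(s)\equiv\Psi_1(s)\pmod\fa\,.$$
By (\ref{double}) this gives $\Psi_1(\frac14)\equiv4\Psi_1(1)$. Finally, by (\ref{S2}),
$$[S^2_{1/4}]-4[S^2_1]\equiv6b\pmod\fa\,,$$
so $b\in L+\fa$.
\end{proof}

\subsection{Proof of Theorem \ref{ring}}
Let $\fp$ be any prime of $\RR$. If it misses some $\eps_s$, then $\sigma\in\RR_\fp$ by (\ref{free}). Otherwise $(aq-2b)^n\in\RR_\fp$ for all large $n$, by Propositions \ref{noneuler}, \ref{euler} and \ref{critical}. Then Proposition \ref{lift} gives the same for $\sigma^n$.

So for each $\fp$ there is $n_\fp\geq1$ with $\sigma^n\in\RR_\fp$ for $n\ge n_\fp$. The powers with $n_\fp\le n<2n_\fp$ have a common denominator outside $\fp$, and all higher powers are products of them. Hence the same bound works in a neighbourhood of $\fp$. Since ${\rm Spec}\,\RR$ is quasi-compact, one bound works for all primes. The intersection of the rings $\RR_\fp$ is $\RR$. \qed

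\section{Final remarks}

The argument gives no explicit list of components and no bound on $n$. Since singular sets of codimension at most $3$ are detected by heat invariants \cite{Part1}, the first case to decide is $n=2$.

The spaces of Section \ref{seccrit} cannot be dropped from our proof. By (\ref{cubic}), the principal parts of the three spheres trace a curve with a cusp at $T=0$, and the function $\sigma_0$ has nonzero derivative along this curve there.

Whether a connected singular orbifold can be isospectral to a connected manifold in all degrees remains open. By Theorem \ref{main}, a proof that this is impossible would have to use connectedness in an essential way.

\section{Appendix: coefficients and weights}\label{appweights}

\subsection{Spheres}
We substitute $a=w-2b$ and list the coefficients which have to vanish at $x=1$ in Proposition \ref{inB}, with their orders of vanishing.
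$$\begin{array}{llll}
X:&b\xi&-2(x-1)&1\\
Y:&wb\xi^2&-12(x^4-x)&1\\
&b^2\xi^2&6(x^4-4x+3)&2\\
&b^2\xi&-4s(x^4-16x+15)&1\\
W:&w^2b\xi^3&-90(x^9-x^4)&1\\
&wb^2\xi^3&45(3x^9-8x^4+5x)&2\\
&wb^2\xi^2&-90s(3x^9-16x^4+13x)&1\\
&b^3\xi^3&-30(x^9-6x^4+15x-10)&3\\
&b^3\xi^2&60s(x^9-12x^4+39x-28)&2\\
&b^3\xi&-16s^2(2x^9-27x^4+270x-245)&1
\end{array}$$

\subsection{Groups}
We prove (\ref{table}). Put $b=1$ and $c=a(a+1)$. For $SU(3)$, expanding (\ref{mult}) shows that the dominant weights $(0,0,0)$, $(1,0,-1)$, $(2,-1,-1)$, $(1,1,-2)$, $(2,0,-2)$ have the multiplicities $a^3+2$, $c$, $a$, $a$, $1$.

For $SU(4)$ the regular dominant weights below $2\rho=(3,1,-1,-3)$ are $(3,0,-1,-2)$, its dual, and $(2,1,-1,-2)$. We first choose the terms in the three factors of (\ref{mult}) which involve the first coordinate, and then use the result for $SU(3)$. This gives $c$ for the first two weights, and $a(c+a+1)=c(a+1)$ for the third.

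For $G_2$ identify the weights with the Eisenstein integers, and let $\Omega_n$ be the sum of $e^\mu$ over the elements of norm $n$. The short roots and the long roots form two systems of type $A_2$, so (\ref{mult}) equals
$$(a^3+2+c\,\Omega_1+a\,\Omega_3+\Omega_4)(a^3+2+c\,\Omega_3+a\,\Omega_9+\Omega_{12})\,.$$
The regular orbits which occur have the norms $7$, $13$, $19$, $21$, $28$. The regular parts of the products are the following.
$$\begin{array}{c|ccc}
&\Omega_3&\Omega_9&\Omega_{12}\\ \hline
\Omega_1&\Omega_7&\Omega_7+\Omega_{13}&\Omega_7+\Omega_{13}+\Omega_{19}\\
\Omega_3&0&\Omega_{21}&\Omega_{21}\\
\Omega_4&\Omega_7+\Omega_{13}&\Omega_7+\Omega_{19}&\Omega_{28}
\end{array}$$
Collecting the coefficients $m_n$ of $\Omega_n$ we obtain (\ref{table}).

\section{Appendix: the trace of $SU(3)/SO(3)$}\label{appwu}

We prove formula (\ref{wu}). The representation of $SU(3)$ with highest weight $(m-1,n-1)$ has dimension $d(m,n)=\frac12mn(m+n)$. We scale the metric so that its eigenvalue is $m^2+mn+n^2-3$. Let $N_j$ be the multiplicity in it of the representation $D_j$ of $SO(3)$ of dimension $2j+1$. The tangent space is $D_2$, and $\Lambda^2D_2=D_1\oplus D_3$. So the graded multiplicity in the space of forms is
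$$(1+y^5)N_0+(y+y^4)N_2+(y^2+y^3)(N_1+N_3)\,.$$

We use Elliott's rule \cite{Ell}. Let $\lambda\ge\lambda'$ be the two entries of the highest weight, and let $K$ run over the nonnegative numbers $\lambda',\lambda'-2,\dots$. Each $K>0$ contributes $D_K,D_{K+1},\dots,D_{K+\lambda}$, and $K=0$ contributes $D_\lambda,D_{\lambda-2},\dots$. Hence $(N_0,N_1,N_2,N_3)$ equals $(1,0,2,1)$ if $m$ and $n$ are odd and $(0,1,1,2)$ otherwise, with the following corrections. From $N_2$ we subtract $1_{m=1}+1_{n=1}$, and from $N_3$ we subtract $1_{m\le2}+1_{n\le2}-1_{m=n=1}$. Before the corrections the graded multiplicity is
$$(1+y)^3\big(y+(1-y)^2\,1_{m,n\ \rm odd}\big)\,.$$

In the sum of these terms over $m,n\ge1$ we may let $n$ run over $\Z$. Indeed, the terms with $n<0$ cancel under $(m,n)\mapsto(-n,-m)$, and $d(m,0)=0$. Put $k=m/2$ and $x=n+k$. Then $d=k(x^2-k^2)$ and $m^2+mn+n^2=x^2+3k^2$. For odd $m$ the symmetry $x\mapsto-x$ exchanges the parities of $n$. So we obtain
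$$(1+y)^3q^3\big(y\,\Sigma+\tfrac12(1+y^2)\Sigma'\big)\,,$$
where $\Sigma$ and $\Sigma'$ are the sums of $k(x^2-k^2)e^{-t(x^2+3k^2)}$ over $k>0$ and $x$, both in $\Z$ and both in $\frac12+\Z$ respectively. The corrections contribute
$$-(1+y)\Big(\tfrac12y(1+y^2)q^{9/4}\sum_{x\in\frac12+\Z}(x^2-\tfrac14)e^{-tx^2}+y^2\sum_{x\in\Z}(x^2-1)e^{-tx^2}\Big)\,,$$
where the term $x=0$ accounts for $1_{m=n=1}$. Replacing $t$ by $st$ and dividing by $(1+y)^5\theta^4\theta_s$ we obtain (\ref{wu}).

\end{document}
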